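# The Exact Competitive Ratio of Proportional Fairness in Polytope Scheduling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proportional Fairness (PF) schedules jobs of unknown size by maximizing, at every moment, the weighted Nash product of their processing rates. We determine its competitive ratio for total weighted completion time under arbitrary packing constraints. If all jobs are released together, the ratio is exactly $3/2+\ln 4=2.886\ldots$. With release dates, it is given exactly by an explicit system of equations, and is approximately $2.9357$. The best previous upper bound was $4$. The best previous lower bounds were $2+10^{-5}$ and $2.19$, respectively.

## 1. Introduction

In the *polytope scheduling problem* (PSP) of Im, Kulkarni and Munagala [2], job $j$ has a release date $r_j\ge0$, a weight $w_j>0$ and a size $p_j>0$. At each time the scheduler chooses a vector of processing rates from a full-dimensional, down-closed polytope $\mathcal X\subset\mathbb R^n_{\ge0}$. Only released jobs can be processed. Job $j$ completes at the time $C_j$ when it has received $p_j$ units of processing, and the objective is to minimize $\sum_j w_jC_j$. The model includes preemptive scheduling on unrelated machines, multidimensional resource allocation and broadcast scheduling.

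A *non-clairvoyant* algorithm learns of a job at its release, and learns its size only at its completion. Its *competitive ratio* is the supremum, over all instances, of its cost divided by the offline optimum $\mathrm{OPT}$.

Let $U(t)$ be the set of released, unfinished jobs at time $t$. *Proportional Fairness* uses the rates $y(t)\in\mathcal X$ that maximize $\prod_{j\in U(t)}y_j^{w_j}$.

### Previous results

- Im, Kulkarni and Munagala [2] proved that PF is $128$-competitive (see [3] for the corrected constant).
- Jäger, Lindermayr and Megow [3] improved this to $27$. They also showed that with release dates the ratio of PF is at least $2.19$.
- Jäger, Lindermayr and Zondervan [4, Theorem 1.6] improved the upper bound to $4$. They also proved a lower bound of $2+10^{-5}$ for every non-clairvoyant algorithm, even without release dates [4, Theorem 1.5]. The classical lower bound was $2$ [6].

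Sharper guarantees are known for special polytopes [3, 4]. For general PSP, to my knowledge, the ratio of PF was known only to lie in $[2+10^{-5},4]$ without release dates and in $[2.19,4]$ with them.

### New results

We close both gaps.

**Theorem 1.** *If all release dates are zero, the competitive ratio of PF for PSP is exactly*
$$c_0=\tfrac32+\ln4=2.88629\ldots$$

**Theorem 2.** *With arbitrary release dates, the competitive ratio of PF for PSP is exactly $c_1=b/(1-\theta)$, where $(b,\theta)$ is any solution in $[1.44,1.56]\times[0.48,0.5]$ of the system (9) below. Such a solution exists, and $c_0<c_1\le2.96$.*

Solving the system numerically gives $c_1\approx2.9357$. This decimal value is not used in the proofs. Both upper bounds hold even against the mean-busy-time relaxation of the optimum.

### Approach

Brandl, Brandt, Greger, Peters, Stricker and Suksompong [1] study the Nash product rule for funding public projects. They use its first-order conditions to account for each agent's contribution. They obtain a global incentive guarantee by integrating a local inequality along the trajectory of Nash maximizers.

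Our scheduling analysis has a similar outline. Jobs are the agents, weights are the contributions, and the trajectory is the PF schedule. We compare PF at every time $t$ with the optimum at every time $\tau$, and integrate against a kernel. Moving dual prices across time is already part of the analysis in [2]. Here, choosing the best kernel becomes a one-dimensional obstacle problem, which we solve. The Lagrange multiplier of that problem then gives instances that match the upper bound.

## 2. Upper bounds

The following characterization of the Nash product is classical; see [1, 5].

**Lemma 1.** *A vector $y\in\mathcal X$ that is positive on $U$ maximizes $\sum_{j\in U}w_j\ln y_j$ if and only if*
$$\sum_{j\in U}w_j\frac{x_j}{y_j}\le\sum_{j\in U}w_j\qquad\text{for all }x\in\mathcal X.\tag{1}$$
*The maximizing rates on $U$ are positive and unique.*

*Proof.* Inequality (1) says that the derivative in direction $x-y$ is nonpositive. The objective is strictly concave in the rates on $U$, and $\mathcal X$ contains a positive vector. ∎

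A *profile* is a continuous, nondecreasing, piecewise $C^1$ function $\psi$ on $[0,\infty)$ with $\psi(0)=0$. Its *energy* is
$$E(\psi)=\int_0^\infty\frac{\psi'(v)^2}{v}\,dv .$$

**Lemma 2.** *Let $b>0$, and let $\psi$ be a profile with $E(\psi)\le\theta<1$. Suppose that*
$$(\psi(v)-\psi(\rho))^2\ge v-b-\theta\rho\qquad(v\ge\rho)\tag{2}$$
*holds for all $\rho\in[0,1]$. Then PF is $\frac b{1-\theta}$-competitive. If all release dates are zero, it suffices that (2) holds for $\rho=0$.*

*Proof.* Let $y(t)$ and $C_j$ be the rates and completion times of PF. Let $z(\tau)$ be any feasible schedule, with $\int z_j=p_j$. The mean busy time $M_j=p_j^{-1}\int\tau z_j(\tau)\,d\tau$ is at most the completion time of $j$ under $z$.

Put $K(t,\tau)=\psi'(t/\tau)^2/\tau$. Then $\int_0^\infty K(t,\tau)\,d\tau=E(\psi)$ for every $t>0$. Apply (1) at time $t$ with $x=z(\tau)$, multiply by $K(t,\tau)$, and integrate over $t$ and $\tau$:
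$$\sum_jw_j\int_{r_j}^\infty z_j(\tau)\int_{r_j}^{C_j}\frac{K(t,\tau)}{y_j(t)}\,dt\,d\tau\le\theta\sum_jw_j(C_j-r_j).$$
We have $p_j=\int_{r_j}^{C_j}y_j(t)\,dt$. So for $\tau\ge r_j$, the Cauchy–Schwarz inequality and (2) give
$$p_j\int_{r_j}^{C_j}\frac{K(t,\tau)}{y_j(t)}\,dt\ \ge\ \Big(\int_{r_j}^{C_j}\!\sqrt{K(t,\tau)}\,dt\Big)^2=\tau\big(\psi(C_j/\tau)-\psi(r_j/\tau)\big)^2\ \ge\ C_j-b\tau-\theta r_j .$$
Hence $\sum_jw_j(C_j-bM_j-\theta r_j)\le\theta\sum_jw_j(C_j-r_j)$. This rearranges to $(1-\theta)\sum_jw_jC_j\le b\sum_jw_jM_j$. ∎

**The upper bound in Theorem 1.** For $b>0$ put $\alpha=3\sqrt3/(16b^{3/2})$ and
$$\psi_b(v)=\begin{cases}\alpha v^2,&v\le4b/3,\\ \sqrt{v-b},&v\ge4b/3.\end{cases}$$
This profile is $C^1$. By the AM–GM inequality, $\alpha^2v^4+\frac b3+\frac b3+\frac b3\ge v$, so (2) holds for $\rho=0$. Its energy is
$$E(\psi_b)=\frac3{8b}+\int_{4b/3}^\infty\frac{dv}{4v(v-b)}=\frac{c_0}{4b}.\tag{3}$$
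Lemma 2 with $b=c_0/2$ and $\theta=1/2$ gives the bound $c_0$.

## 3. Lower bounds from templates

Our hard instances consist of many rescaled copies of one class of jobs. A template describes this class. In it, a job is released at time $\rho\in\{0,1\}$, is completed by PF at time $V$, and is completed by the offline schedule at time about $1$.

Formally, a *template* consists of the following.

- A function $g:(0,\infty)\to(0,\infty)$ that is constant on $(0,1)$ and nonincreasing on $[1,\infty)$. Its profile is $\psi(v)=\int_0^vu\,g(u)\,du$.
- A finite measure $\pi$ on pairs $(\rho,V)\in\{0,1\}\times[v_1,\infty)$, for some $v_1>1$. The *size* of a pair is $p=\psi(V)-\psi(\rho)$.

Write $|\pi|$ for the total mass, $S_0$ for the mass with $\rho=0$, and $\sigma$ for the mass with $\rho=1$. For $v\le u$ and $s>1$, define
$$S(v,u)=\pi\{\rho\le v,\ u<V\},\qquad S(u)=S(u,u),$$
$$\Delta_s(u)=S(u)-S(u/s,u)\,\frac{g(u)}{g(u/s)}.$$
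We use four conditions.

- **(T1)** $g(v)=\int p\,\mathbf 1[\rho\le v<V]\,d\pi$ for all $v>0$.
- **(T2)** $\int(V-\rho)\,d\pi=1$. Equivalently, $\int_0^\infty S(v)\,dv=1$.
- **(T3)** $g/S$ is nondecreasing.
- **(T4)** Whenever $q>1$ is close enough to $1$ and $L$ is an integer with $q^L$ large enough, $\sum_{l<L}q^l\Delta_s(q^l)\ge0$ for every $s\in\{q,q^2,\dots\}$. The sum is over all integers $l<L$.

Under (T1), $g(v)/S(v)$ is the mean size of the pairs alive at time $v$.

**Lemma 3.** *If a template satisfies (T1)–(T4), the competitive ratio of PF is at least $\int V\,d\pi/|\pi|$. If $\sigma=0$, this holds with all release dates zero.*

*Proof.* Fix $q$ and $L$ as in (T4), put $R=q^L$, and let $N\ge L$. For $0\le i<N$, *phase* $i$ is the time interval $[q^i-1,q^{i+1}-1)$.

*The jobs.* Let $\pi_{\rho,n}$ be the mass of the pairs $(\rho,V)$ with $\min\{L,\lceil\log_qV\rceil\}=n$. For each integer $k$ with $-L<k<N$, *class* $k$ contains one job $j=(k,\rho,n)$ of weight $q^{-k}\pi_{\rho,n}$ for each $\rho\in\{0,1\}$ and $1\le n\le L$.

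This job is *active* in phase $i$ if $\rho\le q^{i-k}$ and $i-k<n$. Its intended rate in such a phase is
$$y^i_j=q^{i-k}g(q^{i-k}).$$
In other phases, $y_j^i=0$. Discard jobs that have weight zero or are never active.

Add one more job $\star$, of weight $S_0\sum_{k\ge N}q^{-k}$, which is active in every phase $i$ with rate $y^i_\star=q^i$. Since $g$ is constant on $(0,1)$, this job has the same total active weight and the same ratios $y^{i'}_j/y^i_j$ as the omitted classes $k\ge N$. In sums involving only these quantities, we can therefore treat those classes as present.

Release each job at the start of its first active phase, and give it size $p_j=\sum_i(q-1)q^iy^i_j$. Let $U_i$ be the set of jobs active in phase $i$. Its weight is
$$W_i=q^{-i}D,\qquad D=\sum_{l<L}q^lS(q^l).$$
The function $S$ is constant on $(0,1)$ and nonincreasing on $[1,\infty)$, so $(q-1)D\ge\int_0^RS$.

*A bound on the sizes.* For $l\ne0$ we have $(q-1)q^{2l}g(q^l)\le q^2\int_{q^{l-1}}^{q^l}v\,g(v)\,dv$. So if job $j$ of class $k$ represents the pair $(\rho,V)$ of size $p$, then
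$$p_j\le q^k\big(q^2p+(q-1)g(1)\big)\le\lambda q^kp,\qquad\text{where }\lambda=q^2+\frac{(q-1)g(1)}{\psi(v_1)-\psi(1)}.$$
By (T1), it follows that
$$\sum_{j\in U_i\cap\,\text{class }k}\frac{w_jp_j}{y^i_j}\le\frac{\lambda\, g(q^{i-k})}{q^{i-k}g(q^{i-k})}=\lambda q^{k-i}.\tag{4}$$

*The polytope.* Put $\mu=\lambda/\int_0^RS$, which is at least $1$ by (T2). Put $\delta_k=\mu(q-1)q^k$. For $0\le k<N$, let $z^k$ give rate $p_j/\delta_k$ to each job $j$ of class $k$, and rate zero to all other jobs. Let $\mathcal X$ be the down-closure of the convex hull of all the vectors $y^i$ and $z^k$.

*PF uses the intended rates.* We check (1) for $U=U_i$ and $y=y^i$. It suffices to check the generators of $\mathcal X$.

- For $x=z^k$, the left side of (1) is at most $\lambda q^{k-i}/\delta_k\le W_i$, by (4).
- For $x=y^{i+d}$ with $d\ge1$, substitute $l=i+d-k$. The left side equals
$$q^{-i}\sum_{l<L}q^lS(q^{l-d},q^l)\frac{g(q^l)}{g(q^{l-d})},$$
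which is at most $W_i$ by (T4).
- For $x=y^{i-d}$ with $d\ge1$, substitute $l=i-d-k$. The left side equals
$$q^{-i}\sum_{l<L-d}q^lS(q^l,q^{l+d})\frac{g(q^l)}{g(q^{l+d})}.$$
Since $S(q^l,q^{l+d})\le S(q^{l+d})$, condition (T3) bounds each summand by $q^lS(q^l)$. So this too is at most $W_i$.

By Lemma 1 and induction on $i$, PF uses $y^i$ throughout phase $i$. Each job completes at the end of its last active phase. For $0\le k\le N-L$, job $(k,\rho,n)$ thus completes at time $q^{k+n}-1$. The cost of PF is therefore at least
$$N\int\min\{V,R\}\,d\pi-O(1),$$
where $O(1)$ denotes a quantity bounded independently of $N$.

*An offline schedule.* First follow PF until time $R-1$. This completes all classes $k<0$.

Next, for $k=0,\dots,N-1$, run $z^k$ for time $\delta_k$. The run for class $k$ starts at time $R-1+\mu(q^k-1)\ge q^k-1$, when all its jobs have been released. It ends by time $R+\mu q^{k+1}$.

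Finally, run $\star$ at rate $q^{N-1}$, which takes time at most $q^N$. The weight of $\star$ is $O(q^{-N})$, so
$$\mathrm{OPT}\le\mu qN|\pi|+O(1).$$
Let $N\to\infty$, and then let $q\to1$ and $R\to\infty$. By (T2), $\mu\to1$, which proves the bound. If $\sigma=0$, every job is released at time $0$. ∎

## 4. From profiles to templates

Fix $b$ and $\theta$. A *contact interval of type* $\rho\in\{0,1\}$ for a profile $\psi$ is an interval on which (2) is tight, that is,
$$\psi(v)-\psi(\rho)=\sqrt{v-b-\theta\rho}.$$

**Lemma 4.** *Let $\psi$ be a profile and let $g(v)=\psi'(v)/v$, using the right derivative at $1$. Assume the following.*

- *The function $g$ is positive, constant on $(0,1)$, and continuous and nonincreasing on $[1,\infty)$.*
- *The ray $[1,\infty)$ splits into finitely many intervals, each of which is a contact interval or an interval on which $g$ is constant. On the first, $g$ is constant, and the last is a contact interval.*
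- *The total decrease of $g$ over the contact intervals of type $0$ equals $g(0+)$.*

*On each contact interval of type $\rho$, give the pairs $(\rho,V)$ the measure $d\pi=-V\,d\big(g(V)^2\big)$. Then (T1) holds, and:*

1. *$S(v)=v\,g(v)^2+\int_v^\infty g^2$ for $v\ge1$.*
2. *$E(\psi)\le E(\chi)$ for every profile $\chi$ that satisfies (2) for the types $\rho$ occurring in $\pi$.*
3. *If $E(\psi)=\theta$ and $2\theta+g(1)^2-g(0+)^2-\sigma=1$, then (T2) holds and $\int V\,d\pi/|\pi|=b/(1-\theta)$.*

*Proof.* On a contact interval, $Vg(V)=\psi'(V)=1/(2p)$, so $p\,d\pi=-dg$. This gives (T1) for $v\ge1$. The last assumption gives it for $v<1$.

Since $g(v)=O(v^{-3/2})$, integration by parts gives part 1. It also gives
$$\int V\,d\pi=g(1)^2+2\int_1^\infty v\,g^2\,dv=2E(\psi)+g(1)^2-g(0+)^2.\tag{5}$$

By (T1) and Tonelli's theorem, every profile $\chi$ satisfies $\int g\chi'\,dv=\int p\,(\chi(V)-\chi(\rho))\,d\pi$. Taking $\chi=\psi$ gives
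$$E(\psi)=\int p^2\,d\pi=\int V\,d\pi-b|\pi|-\theta\sigma.\tag{6}$$
For $\chi$ as in part 2, we have $\chi(V)-\chi(\rho)\ge p$. Hence $E(\psi)\le\int g\chi'\,dv\le\sqrt{E(\psi)E(\chi)}$ by Cauchy–Schwarz. This proves part 2.

In part 3, equation (5) gives $\int V\,d\pi=1+\sigma$, which is (T2). Then (6) gives $b|\pi|=(1-\theta)(1+\sigma)$. ∎

**The lower bound in Theorem 1.** Take $\psi=\psi_b$ with $b=c_0/2$ and $\theta=1/2$. Here $g$ is constant on $(0,4b/3]$, and $[4b/3,\infty)$ is a contact interval of type $0$. So Lemma 4 applies, with $\sigma=0$ and $g(1)=g(0+)$. Together with (3), it gives (T1), (T2) and $\int V\,d\pi/|\pi|=c_0$.

The size $\sqrt{V-b}$ increases with $V$, so the mean size of the alive pairs is nondecreasing. This is (T3). The function $g$ is nonincreasing on all of $(0,\infty)$, so $\Delta_s\ge0$ pointwise. This gives (T4). Lemma 3 completes the proof of Theorem 1. ∎

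## 5. Release dates

With release dates, the optimal profile has one contact interval of each type. Throughout this section,
$$(b,\theta)\in\Omega=[1.44,1.56]\times[0.48,0.5].$$

**Lemma 5.** *Let $\chi$ be a profile with $\chi(v)=hv^2$ on $[0,1]$, where $6h^2\le\theta$. If $\chi$ satisfies (2) for $\rho=0$ and $\rho=1$, then it does so for all $\rho\in[0,1]$.*

*Proof.* We may assume $v>b$. Put $X=\chi(v)$. If $X\ge3h$, the function $\rho\mapsto(X-h\rho^2)^2+\theta\rho$ is concave on $[0,1]$, so its minimum is at an endpoint. If $X<3h$, then $(X-h\rho^2)^2\ge X^2-6h^2\rho\ge v-b-\theta\rho$. ∎

### 5.1 A two-parameter family of profiles

For $v>\beta>0$, define
$$g_\beta(v)=\frac1{2v\sqrt{v-\beta}}.$$
This is decreasing in $v$ and increasing in $\beta$. It satisfies $g_\beta(sv)\le s^{-3/2}g_\beta(v)$ for $s\ge1$.

For $\omega>0$, let $u(\beta,\omega)$ be the solution of $g_\beta(u)=\omega$. It attains the maximum in
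$$H(\beta,\omega)=\max_{v\ge\beta}\big(\sqrt{v-\beta}-\omega v^2/2\big).$$
The number $\xi=\sqrt{u-\beta}$ solves $\xi^3+\beta\xi=1/(2\omega)$. Differentiating gives
$$\partial_\beta H=-\frac1{2\xi}=-\omega u,\qquad\partial_\omega H=-\frac{u^2}2 .$$

Given $P\in[0.05,0.09]$, let $a>0$ solve $3a^2+2Pa=b$. Put
$$v_1=b+a^2,\quad Q=g_b(v_1),\quad h=\frac{Q-P}2,\quad v_2=u(b,P),\quad v_3=u(b+\theta,P).$$
Then $H(b,Q)=(3a^2-b)/(4a)=-P/2$. Also $0.66\le a\le\sqrt{0.52}$, so $v_1\le2.08$ and $1/3<Q<0.404$.

We choose $P$ to satisfy
$$h=H(b,P)-H(b+\theta,P)=\int_b^{b+\theta}P\,u(\beta,P)\,d\beta.\tag{7}$$
This equation has exactly one solution in $[0.05,0.09]$, for the following reasons.

- The left side strictly decreases in $P$, because $dQ/dP=1/v_1^2<1$. The right side increases in $P$, because its integrand is $1/(2\xi)$.
- At $P=0.05$ we have $\xi>1.8$ for all $\beta\le2.06$. So the right side is below $0.139$, while $h>0.141$.
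- At $P=0.09$ we have $\xi<1.51$ for all $\beta\ge1.44$. So the right side exceeds $0.158$, while $h<0.157$.

By uniqueness and compactness, $P$ depends continuously on $(b,\theta)\in\Omega$.

Put $\gamma=P/(2h)$. We will use the bounds
$$\begin{gathered}3.68<v_2<v_3<v_2+\theta,\qquad v_3P^2<0.0327,\qquad\theta Pv_2\le h\le\theta Pv_3,\\ \gamma\le\frac1{0.96\,v_2},\qquad0.259<2h<0.354.\end{gathered}\tag{8}$$
The first follows from $g_{1.44}(3.68)>0.09$ and $g_{b+\theta}(v_2+\theta)<P<g_{b+\theta}(v_2)$. The second holds because $v_3P=1/(2\xi)$, where $\xi>1.38$ whenever $\beta\le2.06$ and $P\le0.09$. The third follows from (7) and implies the fourth. The last follows from $2h=Q/(1+\gamma)=Q-P$.

Now define $\psi$, and hence $g=\psi'/v$, as follows.

| Interval | $\psi(v)$ | $g(v)$ |
|---|---|---|
| $[0,1)$ | $hv^2$ | $2h$ |
| $[1,v_1]$ | $H(b,Q)+Qv^2/2$ | $Q$ |
| $[v_1,v_2]$ | $\sqrt{v-b}$ | $g_b(v)$ |
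| $[v_2,v_3]$ | $H(b,P)+Pv^2/2$ | $P$ |
| $[v_3,\infty)$ | $h+\sqrt{v-b-\theta}$ | $g_{b+\theta}(v)$ |

The identities $H(b,Q)=-P/2$ and (7) make $\psi$ continuous.

We claim that $\psi$ satisfies (2). For $\rho=0$ and $\rho=1$, this means that $\psi$ lies above the two obstacles
$$o_0(v)=\sqrt{v-b},\qquad o_1(v)=h+\sqrt{v-b-\theta}.$$
By the definition of $H$ and by (7), we have $\psi\ge o_0$ on $[b,v_3]$ and $\psi\ge o_1$ on $[v_2,\infty)$. In particular, the increasing function $o_1-o_0$ is nonpositive at $v_2$ and nonnegative at $v_3$. Hence $\psi\ge o_0\ge o_1$ on $[b+\theta,v_2]$, and $\psi=o_1\ge o_0$ on $[v_3,\infty)$. Lemma 5 now gives (2) for all $\rho\in[0,1]$.

Lemma 4 applies to $\psi$, because $g$ decreases by $Q-P=2h$ on $[v_1,v_2]$. Explicitly,
$$E(\psi)=2h^2+\frac{Q^2(v_1^2-1)}2+\frac1{4b}\ln\frac{v_1(v_2-b)}{v_2(v_1-b)}+\frac{P^2(v_3^2-v_2^2)}2+\frac1{4(b+\theta)}\ln\frac{v_3}{v_3-b-\theta},$$
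$$\sigma=v_3P^2+\int_{v_3}^\infty g_{b+\theta}(v)^2\,dv\ \in\ \big[v_3P^2,\ \tfrac32v_3P^2\big].$$

### 5.2 Choosing the parameters

The system in Theorem 2 is
$$E(\psi)=\theta,\qquad2\theta+Q^2-4h^2-\sigma=1.\tag{9}$$

We show that it has a solution in $\Omega$ using the Poincaré–Miranda theorem. This theorem says that two continuous functions on a rectangle have a common zero if the first has opposite signs on one pair of opposite sides and the second has opposite signs on the other pair. Put
$$F_1=E(\psi)-\theta,\qquad F_2=2\theta-1+P(4h+P)-\sigma,$$
noting that $Q^2-4h^2=P(4h+P)$.

*The side $\theta=0.5$.* By (8), $F_2\ge P^2(2v_2+1-\frac32v_3)>0$.

*The side $\theta=0.48$.* By (8), $F_2\le-0.04+0.92\,v_3P^2+P^2<0$.

*The side $b=1.44$.* The profile $\psi$ satisfies (2) for $\rho=0$. So part 2 of Lemma 4, applied to $\psi_b$, shows that everywhere on $\Omega$,
$$E(\psi)\ge E(\psi_b)=\frac{c_0}{4b}.\tag{10}$$
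At $b=1.44$ this exceeds $0.501$, so $F_1>0$.

*The side $b=1.56$.* We use a simpler comparison profile. With $\alpha$ as in Section 2, let $v_*=b+(\theta/\alpha+\alpha)^2/4$. This is the point where $\sqrt{v-b}$ and $\alpha+\sqrt{v-b-\theta}$ cross, and it exceeds $4b/3$. Let $\chi_{b,\theta}$ equal $\psi_b$ up to $v_*$, and $\alpha+\sqrt{v-b-\theta}$ afterwards.

This profile satisfies (2) for $\rho\in\{0,1\}$. Since $\alpha<0.19$, Lemma 5 extends this to all $\rho\in[0,1]$. Its energy is
$$E(\chi_{b,\theta})=\frac{c_0}{4b}+\frac1{4(b+\theta)}\ln\frac{v_*}{v_*-b-\theta}-\frac1{4b}\ln\frac{v_*}{v_*-b}.$$
Substituting gives
$$E(\chi_{1.56,\,0.48})<0.472,\qquad E(\chi_{1.48,\,0.5})<0.499.\tag{11}$$
The first of these profiles satisfies (2) for $b=1.56$ and every $\theta\ge0.48$. So part 2 of Lemma 4 gives $E(\psi)<0.472$ on this side, and $F_1<0$.

Hence (9) has a solution in $\Omega$. Fix any such solution and put $c_1=b/(1-\theta)$. **By Lemma 2, PF is $c_1$-competitive.**

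Since $F_2>0$ when $\theta=0.5$, we have $\theta<1/2$. So (10) gives
$$c_1\ge\frac{c_0}{4\theta(1-\theta)}>c_0 .$$

### 5.3 The matching lower bound

By Lemma 4, the template of $\psi$ satisfies (T1) and (T2), and $\int V\,d\pi/|\pi|=c_1$. It remains to check (T3) and (T4).

**Condition (T3).** Pairs of type $0$ have size at most $\sqrt{v_2-b}=1/(2v_2P)$. Pairs of type $1$ have mean size
$$\frac P\sigma\ge\frac2{3v_3P}\ge\frac1{2v_2P}.$$
So the release at time $1$ does not lower the mean size of the alive pairs. Afterwards, the pairs of type $0$ leave in increasing order of size, and then the pairs of type $1$ do the same. Each departing pair has size at most the current mean. Thus $g/S$ is nondecreasing.

**Condition (T4).** Let $s\in\{q,q^2,\dots\}$ and put
$$\Sigma=(q-1)\sum_{l<L}q^l\Delta_s(q^l).$$
We bound the negative and positive terms of this Riemann sum separately. Since $S(u/s,u)\le S(u)$, we always have
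$$\Delta_s(u)\ge S(u)\Big(1-\frac{g(u)}{g(u/s)}\Big).\tag{12}$$

*Negative terms.* By (12), $\Delta_s(u)<0$ requires $u/s<1\le u$ and $g(u)>2h$. Since $g(2.3)\le g_{1.56}(2.3)<0.253<2h$, it requires $1\le u<\min\{s,2.3\}$.

For such $u$ we have $S(u)=\sigma+S(u/s,u)$ and $g(u)/g(u/s)\le1+\gamma$. Hence $\Delta_s(u)\ge\sigma-\gamma S_0$. Now $S_0=(1+\sigma)/c_1-\sigma\le1/c_0$, and $\sigma\ge v_2P^2=1/(4v_2(v_2-b))$. So by (8),
$$\gamma S_0-\sigma\le\frac1{v_2}\Big(0.361-\frac{0.25}{v_2-1.44}\Big)<0.07.$$
The last inequality holds because, for $x=v_2-1.44$, AM–GM gives $0.07x+0.25/x>0.264>0.361-0.07\cdot1.44$.

Since $s$ is a power of $q$, the negative terms of $\Sigma$ have total absolute value at most
$$0.07\,\big(\min\{s,\,2.3q\}-1\big).\tag{13}$$

*Positive terms.* On $[v_1,\infty)$ we have $g\ge g_b\ge g_{1.44}$. By part 1 of Lemma 4, it follows that on this range
$$S(u)\ge\underline S(u):=u\,g_{1.44}(u)^2+\int_u^\infty g_{1.44}^2 .$$
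With $\beta=1.44$, direct integration gives
$$T(x):=\int_x^\infty\underline S(u)\,du=\frac1{4\beta}\Big[1+\Big(2-\frac x\beta\Big)\ln\frac x{x-\beta}\Big].$$
In particular, $T(2.5)=0.2129\ldots$, $T(3)=0.1641\ldots$ and $T(3.6)=0.1292\ldots$.

*Case 1: $s\le1.35$.* Let $u\in[2.5,3.6]$, so that $u/s>1$ and $u<v_2$.

- If $u/s\ge v_1$, then $g(u)/g(u/s)\le s^{-3/2}\le2-s$. The last step follows from convexity on $[1,1.35]$.
- If $u/s<v_1$, then $g(u)/g(u/s)=g(u)/Q\le3g_{1.56}(2.5)<0.62<2-s$.

So (12) gives $\Delta_s(u)\ge(s-1)\underline S(u)$ on $[2.5,3.6]$. Since $T(2.5)-T(3.6)>0.083$, the positive terms total at least $0.08(s-1)$ when $q$ is close to $1$ and $q^L$ is large. This exceeds (13).

*Case 2: $s>1.35$.* Let $u\ge3$ and put $m=\min\{s-1,1\}$.

- If $u/s\ge v_1$, then, because $sb\ge b+\theta$,
$$\frac{g(u)}{g(u/s)}\le\frac{g_{b+\theta}(u)}{g_b(u/s)}=s^{-3/2}\sqrt{\frac{u-sb}{u-b-\theta}}\le s^{-3/2}\le1-0.64\,m .$$
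- If $u/s<v_1$, then $g(u/s)\ge2h>0.259$. Also $g(3)<0.139$ and $g(3.6)<0.098$. So $g(u)/g(u/s)$ is at most $0.54$ for $u\ge3$, and at most $0.38$ for $u\ge3.6$.

So $\Delta_s\ge0.46\,m\,\underline S$ on $[3,3.6)$ and $\Delta_s\ge0.62\,m\,\underline S$ on $[3.6,\infty)$. Since $0.46\,T(3)+0.16\,T(3.6)>0.096$, the positive terms total at least $0.095\,m$ when $q$ is close to $1$ and $q^L$ is large. On the other hand, (13) is at most $0.07(2.3q-1)\,m$, which is below $0.092\,m$ for $q$ close to $1$.

In both cases, the functions whose integrals we approximated by Riemann sums do not depend on $s$. So the requirements on $q$ and $L$ are uniform in $s$, and (T4) holds.

By Lemma 3, the competitive ratio of PF is at least $c_1$. Together with Section 5.2, it is exactly $c_1$. In particular, $c_1$ does not depend on which solution of (9) was chosen. Finally, (11) and Lemma 2, applied to $\chi_{1.48,\,0.5}$, give $c_1\le2.96$. This proves Theorem 2. ∎

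Numerically, (9) is solved by $b\approx1.492$ and $\theta\approx0.4917$, with $P\approx0.0708$ and $(v_1,v_2,v_3)\approx(1.96,\,4.25,\,4.47)$.

## 6. Remarks

**Rational data and unit weights.** The hard instances use real data, but this is inessential. For each set of alive jobs, the PF rates are positive and depend continuously on the data. By induction over event times, so do the completion times. The instances can therefore be approximated by rational ones, and the weights scaled to integers. A job of integer weight $w$ can then be replaced by $w$ unit-weight copies, with the packing constraints applied to the largest rate among the copies. PF gives every copy the rate of the original job. So both theorems also hold for unweighted total completion time.

**What remains open.** The theorems determine the ratio of PF. They do not determine the best ratio achievable by an arbitrary non-clairvoyant algorithm. That ratio is at least $2+10^{-5}$ by [4]. By the results here, it is at most $c_0$ without release dates and at most $c_1$ with them.
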